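\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Controlled Extension of Isotopies of Planar Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Oversteegen and Tymchatyn, every isotopy $h$ of a planar continuum which starts at the identity extends to an isotopy of the plane. We prove a quantitative version with sharp constants. In the maximum norm, and up to a factor $1+\eta$, the extension can be given the same speed as $h$ and at most twice its modulus of continuity in time. More generally, every extendable isotopy of a planar compactum has a single extension whose displacement, for all pairs of times at once, is within a factor $1+\eta$ of that of every compactly supported extension. Here $\eta$ cannot be $0$. In the Euclidean norm the same holds with the factor $4/\pi+\eta$, and fails with factors close to $1$. The proof straightens the chords of the moving complementary domains to geodesics of a fixed hyperbolic metric.
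\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be the complex plane, $\D$ the open unit disk and $S^1$ the unit circle. Consider an isotopy $h:Z\times[0,1]\to\C$ of a non-empty compact set $Z\subset\C$, write $h^t=h(\cdot,t)$, and assume that $h^0=\id_Z$. An \emph{extension} of $h$ is an isotopy $H$ of $\C$ with $H^0=\id$ and $H^t|_Z=h^t$. Oversteegen and Tymchatyn \cite{OT} proved that an extension exists whenever $Z$ is a continuum. This fails for a convergent sequence \cite{F}. Hoehn, Oversteegen and Tymchatyn \cite{HOT} later characterized the extendable isotopies of uniformly perfect compacta, and deduced that an extension exists whenever the diameters of the components of $Z$ are bounded away from zero. These theorems do not say how far, or how fast, the other points of the plane have to move. The answer cannot depend only on the two embeddings $h^s$ and $h^t$ being compared. Buchin, Buchin and Wenk \cite{BBW} observed, moreover, that two polygonal regions can be arbitrarily much farther apart, in the Fr\'echet distance, than their boundary curves.

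We answer this question. Let $|\cdot|_\infty$ be the maximum norm of the plane and $|\cdot|_2$ the Euclidean norm. For a map $k$ into $\C$ and $p\in\{2,\infty\}$ put $\|k\|_p=\sup|k|_p$, and let
\[
D_p(s,t)=\max_{s\le u\le t}\bigl(\|h^u-h^s\|_p+\|h^t-h^u\|_p\bigr).
\]
We show in Theorem~\ref{continua} that, for each $\eta>0$, every isotopy of a planar continuum has an extension $H$ such that
\begin{equation}\label{introD}
\|H^t-H^s\|_\infty\le(1+\eta)\,D_\infty(s,t)\quad\text{for all } s<t.
\end{equation}
Thus, up to the factor $1+\eta$, the speed is preserved, the diameters of the tracks are at most doubled, and the distance from the identity is at most tripled. None of the constants $1$, $2$, $3$ can be lowered.

The extension is in fact nearly optimal for each individual $h$, and for this no assumption on $Z$ is needed. By Theorem~\ref{main}, if an isotopy of a compact set extends at all, then it has a compactly supported extension $H$ such that
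\begin{equation}\label{introG}
\|H^t-H^s\|_\infty\le(1+\eta)\,\|G^t-G^s\|_\infty
\end{equation}
for all $s,t$ and \emph{every} compactly supported extension $G$. If $h$ is $L$-Lipschitz in $t$, then $H$ is $(1+\eta)L$-Lipschitz in $t$. All these statements hold in the Euclidean norm with $4/\pi+\eta$ in place of $1+\eta$. The two obvious strengthenings of \eqref{introG} are false: one can neither take $\eta=0$ nor keep the factor $1+\eta$ in the Euclidean norm (Section~\ref{Sexamples}). We do not determine the best Euclidean constants. The theorem of \cite{OT} is used to provide a first extension and is not reproved.

The proof has two parts. At time $t$, the lines perpendicular to a unit vector $e$ cut the complement of $h^t(Z)$ in straight segments. We carry these back to time $0$ by an arbitrary extension and replace them by hyperbolic geodesics. The geodesics lie in the level sets of a function $f^t_e$, which serves as the $e$-coordinate at time $t$. Geodesics meet only when they have to, so $f_e^t$ varies as little as possible with $t$ (Sections~\ref{Scoord} and~\ref{Sestimates}). Unfortunately these functions are usually constant on large sets, and they do not define a homeomorphism. In Section~\ref{Scells} we describe those sets. In Sections~\ref{Sstrict} and~\ref{Sextend} we remove them by a perturbation which is small at every time scale.

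Several of the tools are borrowed. Hyperbolic crosscuts and the logarithm about a point of $Z$ are used in \cite{OT}, and universal covering maps and a stationary outer circle in \cite{HOT}. Straightening a foliation to a geodesic lamination goes back to Thurston; see \cite{L}. Our average over directions imitates the formula for the Steiner point, and $4/\pi$ is the projection constant of the Euclidean plane \cite{G}.

For $e\in S^1$ we write $\ell_e(z)=\operatorname{Re}(\bar e z)$, and $\det(z,z')=\operatorname{Im}(\bar z z')$. For a real function, $\|\cdot\|$ is the supremum of its absolute value. A \emph{geodesic} is a complete hyperbolic geodesic of $\D$, and $\xi\xi'$ is the geodesic oriented from $\xi$ to $\xi'$. Convexity in $\D$ is hyperbolic, while diameters are Euclidean. A family of sets is \emph{null} if for each $\e>0$ only finitely many members have diameter greater than $\e$.

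\section{Preliminaries}

Until Theorem~\ref{continua} we assume that $h$ has an extension. By \cite[Corollary~1.2]{EK}, an isotopy of a compact subset of a closed manifold which extends over a neighborhood is induced by an ambient isotopy. Apply this in the sphere to the union of $Z$ and a small stationary disk about $\infty$. We obtain a compactly supported extension $G$, which we now fix. Let $B$ be an open round disk containing $Z$ and the support of $G$, and put $W=B\setminus Z$.

Given a component $U$ of $W$, let $\vp:\D\to U$ be an analytic universal covering map with deck group $\Gamma$, and put $\vp^t=G^t\circ\vp$. We identify functions on $U$ with $\Gamma$-invariant functions on $\D$. We need two classical properties of bounded non-constant analytic functions; see \cite[\S9.1]{P}. By Lindel\"of's theorem, if $\vp$ has a limit along a path ending at $\xi\in S^1$, then it has the same non-tangential limit, denoted by $\vp(\xi)$. By Koebe's lemma and the identity theorem, arcs $J_n\subset\D$ with $\diam\vp(J_n)\to0$ satisfy $\diam J_n\to0$. Both properties pass to $\vp^t$.

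An \emph{$e$-chord of level $c$ at time $t$} is a component $\sigma$ of $\{\ell_e\circ\vp^t=c\}$. The map $\vp^t$ sends it homeomorphically onto an open straight segment. We orient $\sigma$ so that this segment has direction $ie$; the larger values of $\ell_e\circ\vp^t$ then lie to its right. By Koebe's lemma both ends of $\sigma$ converge to points of $S^1$, and these are distinct by Lindel\"of's theorem. The oriented geodesic $\sigma^*$ with the same ends is an \emph{$e$-leaf} of level $c$.

\begin{lem}\label{chords}
Fix $t$. The $e$-chords of a given level form a null family, and so do their leaves. Distinct chords have distinct leaves. Two distinct chords, of any directions, meet if and only if their leaves do, and then they cross in the same sense as their leaves.
\end{lem}

\begin{proof}
Only finitely many of the segments on a given line are longer than a given number, and all lifts of short segments are small by Koebe's lemma. Each remaining segment consists of two short pieces and a compact subset of $G^t(U)$, whose lifts form a null family. This proves the first statement.

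Chords with the same ends cover the same segment, so they differ by some $\gamma\in\Gamma$ fixing both ends. If $\gamma\ne\id$, its powers contradict the first statement. Disjoint chords do not have interlaced ends. Two distinct chords which meet do so exactly once, transversally, and their four ends have distinct images. Hence their ends are interlaced, and the cyclic order of the ends gives the sense of crossing.
\end{proof}

\begin{lem}\label{straight}
Fix $t$, two independent directions, and finitely many levels for each. There is a homeomorphism $\theta$ of $\ol\D$, equal to the identity on $S^1$, such that $\theta(\sigma^*)=\sigma$ for all chords of these directions and levels.
\end{lem}

\begin{proof}
Consider two Jordan domains, each with a null family of disjoint crosscuts having distinct pairs of ends. Suppose we are given a homeomorphism of the boundaries which matches these pairs, and compatible homeomorphisms between matched crosscuts. The complementary domains of each family form a null family of Jordan domains. They correspond bijectively, and the given maps restrict to homeomorphisms of their boundaries. Any extensions over these domains, which exist by the Schoenflies theorem, combine to a homeomorphism.

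Apply this to the leaves and chords of the first direction. When a crosscut crosses disjoint crosscuts once each, the order of the crossings is determined by the ends. So, by Lemma~\ref{chords}, the maps $\sigma^*\to\sigma$ can be chosen to match the discrete sets of crossings with the second direction. Corresponding complementary domains are then cut by matching null families of subarcs of leaves and chords of the second direction. We extend over each of them by the first paragraph again.
\end{proof}

We call $\theta$ a \emph{straightening} of the given levels.

\section{Straightening the coordinate functions}\label{Scoord}

The $e$-leaves of level $c$ at time $t$ are locally finite in $\D$ and cut it into convex open sets, the \emph{regions} of level $c$. A straightening maps a region $A$ onto a component of $\{\ell_e\circ\vp^t>c\}$ or of $\{\ell_e\circ\vp^t<c\}$, and we call $A$ \emph{positive} or \emph{negative} accordingly. This component does not depend on the straightening, since it lies on the same side of each chord as $A$ does of the corresponding leaf.

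\begin{lem}\label{function}
There is a unique continuous function $f^t_e$ on $\D$ which, for every $c$, is at least $c$ on the positive regions and at most $c$ on the negative regions of level $c$. It equals $c$ on the leaves of level $c$, it is $\Gamma$-invariant, and $f^t_{-e}=-f^t_e$. If $f^t_e(w)<f^t_e(w')$, then some $e$-leaf has $w$ strictly on its left and $w'$ strictly on its right.
\end{lem}

\begin{proof}
For a finite set $C$ of levels choose a straightening $\theta_C$ and put $f_C=\ell_e\circ\vp^t\circ\theta_C$. For $c\in C$, the sign of $f_C(w)-c$ does not depend on $C$. Hence the net $(f_C)$ converges uniformly, and the limit has the required property. If two such functions differed at $w$, then for an intermediate level $w$ would lie neither in a region nor on a leaf. Uniqueness gives the two symmetries. Finally, if $f^t_e(w)<c<f^t_e(w')$, take the first leaf of level $c$ met by the geodesic segment from $w$ to $w'$.
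\end{proof}

This defines $f^t_e$ on $W$. On $\C\setminus W$ we put $f^t_e=\ell_e\circ G^t$.

\begin{lem}\label{boundary}
The function $f^t_e$ is continuous on $\C$.
\end{lem}

\begin{proof}
Fix $t$ and $\e>0$. Since $e$ may be replaced by $-e$, it suffices to bound from below the distance to $\partial W$ of points $w\in W$ with $f^t_e(w)>c:=\ell_e(G^t(w))+\e$. Normalize $\vp$ by $\vp(0)=w$. Then $0$ lies in a positive region of level $c$, although $\ell_e(\vp^t(0))<c$. So for some chord $\sigma$ of level $c$, the point $0$ lies on opposite sides of $\sigma$ and $\sigma^*$. Thus $\sigma$ separates $0$ from an arc containing a half of $S^1$. By the maximum principle, a positive harmonic function on $\D$ which is at least $m$ on $\sigma$ is at least $m/2$ at $0$.

By uniform continuity of $G^t$ and its inverse, there are $r>0$ and $n$, independent of $w$, such that $\vp(\sigma)$ is at distance at least $2r$ from $w$ and consists of $n$ consecutive arcs of diameter less than $r$. Let $z_0\in\partial W$ be nearest to $w$. We may assume $|w-z_0|<r$. On $\sigma$ we then have $|\vp-z_0|\ge r$, and $\arg(\vp-z_0)$ oscillates by at most $n\pi$. Hence there is $a$ with $\operatorname{Re}a=1+\log\diam B$ such that the analytic function $k=a-\log(\vp-z_0)$ satisfies $|k|\le M$ on $\sigma$, with $M$ independent of $w$. Since $\operatorname{Re}k\ge1$, the function $\operatorname{Re}(1/k)$ is positive, and at least $M^{-2}$ on $\sigma$. Therefore $|k(0)|\le2M^2$, which bounds $|w-z_0|$ from below.
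\end{proof}

\begin{lem}\label{compare}
If $\|f^t_e-f^s_e\|>m\ge\|\ell_e(h^t-h^s)\|$, then for some $U$ there are $e$-chords $\alpha$ at time $s$ and $\beta$ at time $t$ whose ends are interlaced and whose levels differ by more than $m$. The four endpoints of $\vp(\alpha)$ and $\vp(\beta)$ are distinct.
\end{lem}

\begin{proof}
We have $|\ell_e(G^t-G^s)|\le m$ outside $W$, so the last statement follows from the first. After replacing $e$ by $-e$ if necessary, there are $w\in\D$ and levels with $f^s_e(w)<c<c'<f^t_e(w)$ and $c'-c>m$. Let $A\ni w$ be the negative region of level $c$ at time $s$, and $A'\ni w$ the positive region of level $c'$ at time $t$. Suppose that no side of $A$ crosses a side of $A'$.

If $A=A'=\D$, then $\ell_e(G^t-G^s)\ge c'-c$ on $\partial U$, which is impossible. Otherwise take the side nearest to $w$; by symmetry let it be a side $\sigma^*$ of $A$. It lies in $\ol{A'}$, so an end $\xi$ of $\sigma$ lies in the closure of $\theta(A')$, where $\theta$ straightens the level $c'$ at time $t$. If $\ell_e(\vp^t(\xi))<c'$, then a chord $\tau$ of level $c'$ at time $t$ separates a tail of $\sigma$ from $\theta(A')$. Then $\xi$ is an end of $\tau$, and $\ell_e(\vp^t(\xi))=c'$ after all. Thus $\ell_e(\vp^t(\xi))\ge c'$ and $\ell_e(\vp^s(\xi))=c$. This is impossible, as $\vp(\xi)\in\partial U$.
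\end{proof}

\section{Estimates for crossing chords}\label{Sestimates}

Let $a,b$ be paths in a plane, defined on $(0,1)$, such that the set $\{(x,y)\mid a(x)=b(y)\}$ is compact. Their \emph{intersection number} is the degree at $0$ of $a(x)-b(y)$. It depends only on the paths near their intersections, and it is invariant under homotopies during which this set stays in a compact subset of $(0,1)^2$. This applies to lifts of homotopies of compact paths with fixed ends, provided that neither path passes through an end of the other. Chords with interlaced ends have intersection number $\pm1$ in $\D$.

\begin{thm}\label{estimates}
Let $s<t$ and $e\in S^1$. Then $\|f^t_e-f^s_e\|\le m$ in each of the following cases:
\begin{enumerate}
\item $m=\|\ell_e(K^t-K^s)\|$, where $K$ is a compactly supported extension of $h$;
\item $Z$ is connected and $m=\max_{s\le u\le t}(\|\ell_e(h^u-h^s)\|+\|\ell_e(h^t-h^u)\|)$;
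\item $h$ is Lipschitz in time, $\ell_e\circ h$ is $L$-Lipschitz in time, and $m=L(t-s)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose not, and take $\alpha,\beta$ from Lemma~\ref{compare}. We may assume that their levels $c,c'$ satisfy $c'-c>m$. Let $a,b$ be the closures of $\vp(\alpha),\vp(\beta)$.

(1) Let $B'\supset\ol B$ be an open disk containing the support of $K$. Wherever $a$ or $b$ ends on $\partial B$, prolong it to $\partial B'$ along the line $\ell_e=c$ or $\ell_e=c'$, respectively. This adds no intersections. The component $U'\supset U$ of $B'\setminus Z$ differs from $U$ at most by a collar, so $\D$ embeds in its universal cover. The isotopy $(K^u)^{-1}\circ G^u$ starts at the identity and fixes $Z\cup\partial B'$. Apply it to $a$ up to time $s$ and to $b$ up to time $t$. The intersection number of the lifts stays $\pm1$, so the resulting arcs share a point $z$. Then $\ell_e(K^s(z))=c$ and $\ell_e(K^t(z))=c'$, a contradiction.

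(2) For $u\in[s,t]$, let $a_u$ be the arc with the same ends as $a$ which $G^u$ maps to a straight segment, and define $b_u$ likewise. Then $a_s=a$ and $b_t=b$. On $G^u(a_u)$ we have $\ell_e\le c+\|\ell_e(h^u-h^s)\|$, and on $G^u(b_u)$ we have $\ell_e\ge c'-\|\ell_e(h^t-h^u)\|$. Hence $a_u\cap b_u=\emptyset$. In particular $a_u$ always misses the ends of $b$, and $a_t$ misses $b$.

Suppose that an end $z_0$ of $b$ lies in $Z$. As $Z$ is connected, $U$ is simply connected or is an annulus surrounding $Z$. So $\log(\vp-z_0)$ embeds $\D$ in $\C$. The homotopy $a_u$ lifts under $\log(z-z_0)$, and shows that the intersection number is $0$, a contradiction. The same argument applies if an end of $a$ lies in $Z$.

Otherwise all four ends lie on $\partial B$. Each of $a,b$ then cuts off from $B$ a disk missing $Z$, bounded by an arc $J_a$ or $J_b$ of $\partial B$. Since the lifts have interlaced ends, these arcs are neither nested nor disjoint. This forces $J_a\subset\{\ell_e\ge c\}$ and $J_b\subset\{\ell_e\le c'\}$. Hence $\ell_e\circ h^s<c$ and $\ell_e\circ h^t>c'$ on $Z$, again a contradiction.

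(3) Choose a compact disk with holes $\Sigma\subset U$ which contains subarcs of $a$ and $b$ having $a\cap b$ in their interiors. After filling some holes, we may assume that each hole meets $Z$. Let $E$ consist of the four ends and one point of $Z$ from each hole. Then $\pi_1(\Sigma)$ injects into $\pi_1(\C\setminus E)$, and hence into $\pi_1(U)$. So suitable lifts of $a,b$ to the universal cover of $\C\setminus E$ also have intersection number $\pm1$.

Let $\psi:\C\to[0,1]$ be smooth with $\psi(0)=1$, and with support so small that the terms of the vector field
\[
\sum_{x\in E}\psi\bigl(z-G^u(x)\bigr)\,\tfrac{d}{du}G^u(x)
\]
have disjoint supports. This field is bounded, measurable in $u$ and Lipschitz in $z$. Its flow $\Psi^u$, with $\Psi^s=\id$, satisfies $\|\ell_e(\Psi^t-\id)\|\le m$. The isotopy $(G^u)^{-1}\circ\Psi^u\circ G^s$ fixes $E$, so it carries $a$ to an arc meeting $b$. Thus $\Psi^t$ moves a point of level $c$ to level $c'$, a contradiction.
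\end{proof}

Put $\Delta(s,t)=\sup_e\|f^t_e-f^s_e\|$. By (1), this is a continuous pseudometric on $[0,1]$. We write $T$ for $[0,1]$ with the topology of $\Delta$. Then $T$ is compact and $f^t_e(w)$ is continuous on $\C\times T$.

\section{The structure of the level sets}\label{Scells}

We omit $t$ from the notation when it is fixed.

\begin{defn}\label{line}
An oriented geodesic $\lambda$ is an \emph{$e$-line} at time $t$ if
\begin{enumerate}
\item $f_e$ is constant on $\lambda$,
\item $f_{e'}$ is non-decreasing along $\lambda$ whenever $\det(e,e')>0$, and
\item $\lambda$ crosses none of its translates under $\Gamma$.
\end{enumerate}
\end{defn}

By Lemmas~\ref{chords} and~\ref{function}, every $e$-leaf is an $e$-line. Reversing an $e$-line gives a $(-e)$-line. If $t_n\to t$ in $T$, then a geodesic which is a limit of $e$-lines at times $t_n$ is an $e$-line at time $t$.

\begin{lem}\label{nonconstant}
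If $e'\ne\pm e$, then $f_e$ and $f_{e'}$ are not both constant on any geodesic. Moreover, $\vp$ has a non-tangential limit at each end of an $e$-line.
\end{lem}

\begin{proof}
Suppose $f_e=c$ and $f_{e'}=c'$ on $\lambda$, and let $\theta$ straighten the levels $c\pm\e$ and $c'\pm\e$. Then $\vp^t(\theta(\lambda))$ has diameter $O(\e)$, while $\theta(\lambda)$ has the same ends as $\lambda$. This contradicts Koebe's lemma.

Along each half of an $e$-line the pair $(f_e,f_{ie})$ converges. If the image of this half under $\vp$ accumulated in $U$, then translates of the line would converge to a geodesic on which the pair is constant. So the image accumulates only on $\partial U$, where the pair is one-to-one. By Lemma~\ref{boundary} the image converges, and Lindel\"of's theorem applies.
\end{proof}

Thus every continuous function on $\C$ has a value at each end of an $e$-line, namely its non-tangential limit. If $\xi\xi'$ is an $e$-line and $\det(e,e')>0$, then $f_{e'}(\xi)<f_{e'}(\xi')$.

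\begin{lem}\label{cells}
Let $A$ be a positive region of level $c$ for $e$, and let $w\in\ol A\cap\D$ satisfy $f_e(w)=c$. There are $e$-leaves $\nu_n\subset A$, of levels greater than $c$, whose open right half-planes increase to that of an $e$-line $\lambda$, such that the following holds. The set $P$ of points of $\ol A\cap\D$ lying on $\lambda$ or to its left contains $w$, and $f_e=c$ on $P$. If the ideal points of $P$ are ordered along $S^1$ from the initial to the terminal end of $\lambda$, then $\xi\xi'$ is an $e$-line whenever $\xi<\xi'$.
\end{lem}

\begin{proof}
Let $\Omega$ be the component of $\{\ell_e\circ\vp^t>c\}$ corresponding to $A$, and let $c_n$ decrease strictly to $c$. The components of $\{\ell_e\circ\vp^t>c_n\}$ containing a fixed point of $\Omega$ exhaust $\Omega$. Straightening several levels at once, we see that the corresponding regions satisfy $\ol{A_n}\cap\D\subset A_{n+1}$, and that their union is $A^+=A\cap\{f_e>c\}$. Let $\nu_n$ be the side of $A_n$ separating $A_n$ from $w$. The right half-planes of the $\nu_n$ increase and miss $w$. So the $\nu_n$ converge to an $e$-line $\lambda$ with $A^+$ strictly on its right and $w\in P$. Hence $f_e=c$ on $P$.

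If $\lambda$ is a side of $A$, then $P=\lambda$ and we are done. Otherwise $\lambda\subset A$. Let $\xi<\xi'$ and $\det(e,e')>0$, and suppose that an $e'$-leaf $\tau^*$ crosses $\xi\xi'$. Then $\tau^*$ meets $A$, so $\tau$ meets $\Omega$ by Lemma~\ref{straight}. The $e$-chord through a point of $\tau\cap\Omega$ has its leaf in $A^+$, and this leaf meets $\tau^*$. Hence $\tau^*$ crosses $\lambda$, and its other end lies between $\xi$ and $\xi'$. So $\xi\xi'$ crosses $\tau^*$ in the same sense as $\lambda$ and the leaves $\nu_n$ do, namely from left to right. By Lemma~\ref{function}, $f_{e'}$ is non-decreasing along $\xi\xi'$.

Suppose that $\xi\xi'$ crosses its image under some $\gamma\in\Gamma$. Then $\gamma A=A$, and so $\gamma A^+=A^+$. Both $\lambda$ and $\gamma\lambda$ lie in $\ol{A^+}$ and have $A^+$ on their right, and their closed left half-planes meet. Hence $\gamma\lambda=\lambda$. Then $f_{ie}$ is monotone and periodic on $\lambda$, contrary to Lemma~\ref{nonconstant}.
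\end{proof}

We call $P$ an \emph{$e$-cell}, $\lambda$ its \emph{base}, and all the lines $\xi\xi'$ with $\xi<\xi'$ its \emph{diagonals}. The sides of $P$ other than $\lambda$ are $e$-leaves having $P$ on their right, and $P$ is the convex hull of its ideal points. Every point of $\D$ lies in an $e$-cell or a $(-e)$-cell, and every $e$-leaf is a diagonal of an $e$-cell.

\begin{lem}\label{crossbase}
Let $\det(e',e)>0$. An $e'$-line $\mu$ which meets an $e$-cell crosses its base from left to right.
\end{lem}

\begin{proof}
Let $y$ be the value of $f_{e'}$ on $\mu$. By Lemma~\ref{nonconstant}, $\mu$ is transverse to every $e$-line it meets. Suppose first that $\mu$ meets a $(\pm e)$-cell $P$ but not its base. Each end of $\mu\cap P$ is either an ideal point of $P$ where $f_{e'}=y$, or a crossing with a side at whose ends the values of $f_{e'}$ enclose $y$. Now $f_{e'}$ is strictly monotone on the ideal points of $P$, and $\mu$ shares no end with a side which it crosses. It follows that
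\begin{equation}\label{twosides}
\text{$\mu$ crosses two sides of $P$ with a common end $b$, and $f_{e'}(b)=y$.}
\end{equation}

We claim that $\mu$ crosses no $e$-leaf from right to left. Suppose that it crosses $\sigma^*$, of level $c$, in this way at $w$. Let $P_+\ni w$ be the $e$-cell on the right of $\sigma^*$ and $P_-\ni w$ the $(-e)$-cell on its left. If $\mu$ met the base of $P_+$, it would meet leaves $\nu_n$ of level greater than $c$ before reaching $w$. This is impossible, as $f_e$ is non-decreasing along $\mu$. Likewise $\mu$ misses the base of $P_-$. By \eqref{twosides}, $\mu$ crosses further sides $\sigma_\pm^*$ of $P_\pm$, both adjacent to $\sigma^*$ at the same end $b$. Oriented as $e$-chords, $\sigma_+$ and $\sigma_-$ both start at $b$ if $\sigma$ terminates there, and both terminate at $b$ otherwise. So they cover the same segment, and $\sigma_-=\gamma\sigma_+$ for some $\gamma\in\Gamma\setminus\{\id\}$ fixing $b$. As the chords $\gamma^n\sigma_+$ form a null family, $\gamma$ is not hyperbolic. In the upper half-plane we may therefore take $b=\infty$ and $\gamma(z)=z\pm1$. Then $\mu$ is a semicircle of diameter greater than $1$ and crosses $\gamma\mu$. This contradicts Definition~\ref{line} and proves the claim.

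If $\mu$ met an $e$-cell but not its base, it would leave the cell through a leaf by \eqref{twosides}, contrary to the claim. So $\mu$ crosses the base, and hence crosses $\nu_n$ in the same sense for large $n$. By the claim, this sense is from left to right.
\end{proof}

An \emph{$e$-chain} is a sequence $\zeta_0,\dots,\zeta_m$ in $S^1$, $m\ge1$, such that $\zeta_i\zeta_j$ is an $e$-line for all $i<j$. These are the \emph{lines} of the chain, $\zeta_0\zeta_m$ is its \emph{base}, and its \emph{hull} is its convex hull in $\D$. An open ideal triangle contains no geodesic, so a geodesic or cell which meets the hull meets a line of the chain.

\begin{lem}\label{chain}
Let $\det(e',e)>0$. If the hull of an $e'$-chain meets an $e$-cell $P$, then it meets the base of $P$. If it meets a diagonal $\nu$ of $P$, then the base of the chain crosses $\nu$ from left to right.
\end{lem}

\begin{proof}
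The first statement follows from Lemma~\ref{crossbase}. By the same lemma, every $e'$-line meeting $\nu$ terminates strictly to the right of $\nu$. So some $\zeta_i\zeta_j$ crosses $\nu$ from left to right, and $f_e(\zeta_i)\le c\le f_e(\zeta_j)$, where $c$ is the level of $P$. If $j<m$, then $f_e(\zeta_m)>c$, so $\zeta_m$ is not an end of $\nu$. Nor is it to the left of $\nu$, for then $\zeta_j\zeta_m$ would meet $\nu$ and terminate on its left. Similarly, if $i>0$, then $\zeta_0$ is neither an end of $\nu$ nor to its right.
\end{proof}

For an oriented geodesic $\nu$, let $\rho_\nu$ be the signed hyperbolic distance from $\nu$, positive on the right. Let $v_\nu(w)$ be the direction at $w$ of the level curve of $\rho_\nu$, oriented like $\nu$. If $\mu$ crosses $\nu$ from left to right, then
\begin{equation}\label{lens}
d\rho_\nu(v_\mu(w))>0\quad\text{for every } w\in\D.
\end{equation}
Indeed, we may move $w$ to $0$. There $v_{\xi\xi'}$ is the direction of $\xi'-\xi$, and the two Euclidean segments cross in the same sense as the geodesics. The inequality persists for a limit of such pairs if $\mu\ne\nu$ as sets, since the two closed segments still meet and are not parallel.

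From now on fix $N\ge2$, and put $e_k=\exp(i\pi k/N)$ and $f_k^t=f^t_{e_k}$ for $0\le k<N$. A $(-e_k)$-chain with $k\ge1$ will be called \emph{transverse}; note that $\det(-e_k,e_0)>0$. Let $\cA(w,t)$ be the set of directions $v_\mu(w)$, where $\mu$ is the base of a transverse chain at time $t$ whose hull contains $w$. These sets are $\Gamma$-invariant and define a set $\cA\subset W\times T\times S^1$.

\begin{lem}\label{closed}
The set $\cA$ is closed and each $\cA(w,t)$ is non-empty.
\end{lem}

\begin{proof}
A point in the hull of a set of ideal points lies in the hull of three of them. So Lemma~\ref{cells} gives the second statement, and chains of at most five points suffice to define $\cA$. Consider a convergent sequence of such chains whose hulls accumulate at $w\in\D$. In the limit, for $i<j$, either $\zeta_i=\zeta_j$ or $\zeta_i\zeta_j$ is a $(-e_k)$-line. By Lemma~\ref{nonconstant}, no geodesic is such a line in both orientations. So repetitions are consecutive. Deleting them leaves a chain whose hull contains $w$ and whose base is the limit of the bases.
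\end{proof}

\section{Making the coordinates strictly monotone}\label{Sstrict}

Fix $\eta>0$. We will consider sequences of distinct points $w'_n,w''_n\to w\in W$ such that the direction of $w''_n-w'_n$ tends to $v$. We then say that they \emph{tend to $(w,v)$}, and we write $\delta k=k(w''_n)-k(w'_n)$ and $\delta w=w''_n-w'_n$.

\begin{defn}
Let $\cV\subset W\times T\times S^1$ be closed. A family of functions $f^t$ is \emph{monotone along} $\cV$ if $\delta f^{t_n}\ge0$ for large $n$ whenever $(w_n,t_n,v_n)\to(w,t,v)$ in $\cV$ and $w'_n,w''_n$ tend to $(w,v)$. It is \emph{strictly monotone} if always $\liminf\delta f^{t_n}/|\delta w|>0$.

An \emph{upper cap} at $(w_0,t_0)\in\D\times T$ consists of a compact set $R\subset\D$ containing $w_0$ and a smooth function $u$ near $R$ such that
\begin{enumerate}
\item $du>0$ on $\cV(w,t_0)$ for all $w\in R$, and
\item $u<f^{t_0}$ on $\partial R$ and $u(w_0)>f^{t_0}(w_0)$.
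\end{enumerate}
For a \emph{lower cap} the inequalities in (2) are reversed.
\end{defn}

Changing the signs of $f$, $u$ and the directions in $\cV$ interchanges upper and lower caps.

\begin{lem}\label{strict}
Suppose that $f=f_k$ is monotone along $\cV$ and has a cap at every $(w_0,t_0)$. Then there is a family of continuous functions $\hat f^t$ on $\C$, equal to $f^t$ outside $W$ and strictly monotone along $\cV$, such that
\[
\|\hat f^t-\hat f^s\|\le\|f^t-f^s\|+\eta\,\Delta(s,t).
\]
\end{lem}

\begin{proof}
Given a cap at $(w_0,t_0)$, choose $r>0$ such that (1) and the inequality on $\partial R$ hold at all times $t$ with $\Delta(t,t_0)\le r$. Extend $u|_R$ to a bounded function on $\D$, Lipschitz in the hyperbolic metric, which satisfies that inequality outside $R$ at all these times. Put $\chi(t)=\max(0,1-\Delta(t,t_0)/r)$. Put $q^t=\max(u-f^t,0)$ for an upper cap and $q^t=\min(u-f^t,0)$ for a lower cap. Then $\chi(t)q^t$ is supported in a fixed compact subset of the interior of $R$, and is Lipschitz in $t$ with respect to $\Delta$.

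Choose caps, indexed by $i=1,2,\dots$, such that the projections of the open sets $\{\chi_i(t)q_i^t(w)\ne0\}$ cover $W\times T$. Let $m_i$ bound the number of translates of $R_i$ meeting any hyperbolic disk of radius $1$. Let $j$ run over all translates of these caps, each carrying the data $t_j,r_j,\chi_j,\e_j$ of the original, and define
\[
\hat f^t=f^t+\sum_j\e_j\chi_j(t)q_j^t .
\]
Take the $\e_i>0$ so small that $\sum\e_im_i\le1$, that $\sum\e_im_i\operatorname{Lip}(u_i)<\infty$, and that the series converges uniformly on $\C\times T$ with Lipschitz constant at most $\eta$ in $t$. Only strict monotonicity remains to be checked.

The difference quotients of $\max(x,0)$ and $\min(x,0)$ lie in $[0,1]$. So for two nearby points,
\[
\delta\hat f^t=\Bigl(1-\sum a_j\Bigr)\delta f^t+\sum a_j\,\delta u_j,\qquad 0\le a_j\le\e_j\chi_j(t).
\]
Here $a_j=0$ if $q^t_j$ vanishes at both points, and $a_j=\e_j\chi_j(t)$ if it vanishes at neither. Let $t_n\to t$, and let $w'_n,w''_n$ tend to any $(w,v)$. Along a subsequence each coefficient converges. Calling the limits $a_j$, we get by dominated convergence
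\begin{equation}\label{increment}
\delta\hat f^{t_n}=b_n\,\delta f^{t_n}+\Bigl(\sum a_j\,du_j(v)+o(1)\Bigr)|\delta w|,\qquad b_n\ge0.
\end{equation}
The numbers $a_j\in[0,\e_j]$ are not all zero, and $a_j>0$ only if $w$ is interior to $R_j$ and $\Delta(t,t_j)\le r_j$. For $v\in\cV(w,t)$ the sum is therefore positive.
\end{proof}

Note that the $\e_i$ may be decreased further at will.

\begin{lem}\label{first}
The family $f_0$ is monotone along $\cA$ and has a cap at every $(w_0,t_0)$.
\end{lem}

\begin{proof}
Suppose that monotonicity fails. By Lemma~\ref{function} there are $e_0$-leaves $\sigma_n^*$ at times $t_n$ with $w'_n$ on their right and $w''_n$ on their left. A subsequence converges to an $e_0$-line $\nu\ni w$ with $d\rho_\nu(v)\le0$. As in Lemma~\ref{closed}, we may assume that the chains defining $v_n$ converge to a chain with $w$ in its hull and with base $\mu$, where $v=v_\mu(w)$. Then $\nu$ meets a line of this chain, transversally by Lemma~\ref{nonconstant}. So $\sigma_n^*$ meets the hull of the $n$th chain for large $n$, and by Lemma~\ref{chain} its base crosses $\sigma_n^*$ from left to right. Since $\mu\ne\nu$, this contradicts \eqref{lens}.

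Now fix $(w_0,t_0)$. After changing signs if necessary, we may assume that $w_0$ lies in an $e_0$-cell with base $\lambda$ and level $c$. Choose ideal points $\xi_0<\dots<\xi_n$ of the cell, with $\xi_0\xi_n=\lambda$, whose hull $K$ contains $w_0$. Put $\lambda_i=\xi_{i-1}\xi_i$, $\rho_i=\rho_{\lambda_i}$ and $\rho=\rho_\lambda$, so that
\[
K=\{\rho\le0,\ \rho_1\ge0,\dots,\rho_n\ge0\}.
\]
Say that a smooth function \emph{rises} at $w$ if its differential is positive on $\cA(w,t_0)$. This is an open condition on $w$. By Lemma~\ref{chain} and \eqref{lens}, $\rho$ rises on $K$ and $\rho_i$ rises on $\lambda_i$. Fix $M>-\rho(w_0)$ and put $K_M=K\cap\{\rho\ge-M\}$. The only ideal points of $K_M$ are $\xi_0$ and $\xi_n$.

\emph{Claim.} There is $\e>0$ such that each $\rho_i$ rises at all points of $K_M$ where $\rho_i\le\e$.

This is clear if $n=1$. If it fails for $n\ge2$, there are $w_j\in K_M$ with $\rho_i(w_j)\to0$ at which $\rho_i$ does not rise. By Lemma~\ref{chain}, $w_j$ lies in the hull of a transverse chain, and this hull misses $\lambda_i$. The $w_j$ do not accumulate in $\D$. So we may assume that $w_j\to\xi_n$ and $i=n$, the case of $\xi_0$ being the same. The shortest segment from $w_j$ to $\lambda_n$ lies in $K$ and meets a line $\mu_j$ of the $j$th chain. By Lemma~\ref{crossbase}, $\mu_j$ crosses $\lambda$ from left to right. As it misses $\lambda_n$, it starts on the arc from $\xi_0$ to $\xi_{n-1}$ to the left of $\lambda$. A subsequence of the $\mu_j$ therefore converges to a line from a point of this closed arc to $\xi_n$. That line meets $K$ without crossing $\lambda$, contrary to Lemma~\ref{crossbase}. This proves the Claim.

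Let $O\supset K_M$ be the open set where $\rho$ rises and each $\rho_i$ either rises or exceeds $\e$. Choose a smooth $\psi:\D\to[0,2]$ with compact support in $O$ and $\psi(w_0)=2$, and put $b_i=\rho_i-\e'(1-\psi)$. If $\e'>0$ is small, then at every point of $O$ each $b_i$ either rises or exceeds $\e/2$. The set
\[
K'=\{-M\le\rho\le0,\ b_1\ge0,\dots,b_n\ge0\}
\]
lies in $K_M\cup\operatorname{supp}\psi$. It is compact, since within $K$ we have $\rho_1\to0$ at $\xi_0$ and $\rho_n\to0$ at $\xi_n$. Let $V\subset O$ be a compact neighborhood of $K'$. Choose a smooth non-decreasing function $\tau$ which vanishes at $0$, is positive on $(0,\infty)$ and is constant on $[\e/2,\infty)$. The function
\[
\beta=(\rho+M)\,\tau(b_1)\cdots\tau(b_n)
\]
is positive at $w_0$, and rises at the points of $V$ where all its factors are positive.

Let $\nu_j\to\lambda$ be the leaves from Lemma~\ref{cells}. Let $R$ be the set of points of $V$, on or to the left of $\nu_j$, where $\rho\ge-M$, all $b_i\ge0$, and $\beta\ge\beta(w_0)/2$. For large $j$ this set misses $\partial V$, and then $\partial R\subset\nu_j\cup\{\beta=\beta(w_0)/2\}$. Choose a smooth $\Theta$ with $\Theta'>0$ which stays below the level of $\nu_j$ and satisfies $\Theta(\beta(w_0)/2)<\min_Rf_0^{t_0}$ and $\Theta(\beta(w_0))>c$. Then $(R,\Theta\circ\beta)$ is an upper cap.
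\end{proof}

\begin{lem}\label{smooth}
There are continuous functions $X^t$ on $\C$, equal to $f^t_0$ outside $W$ and smooth on $W$, such that $dX^t(w)$ is continuous on $W\times T$ and positive on $\cA(w,t)$, and $\|X^t-X^s\|\le\|f^t_0-f^s_0\|+\eta\,\Delta(s,t)$.
\end{lem}

\begin{proof}
Let $\hat f=\hat f_0$ be given by Lemmas~\ref{strict} and~\ref{first}. Take a locally finite smooth partition of unity $(\psi_j)$ on $W$ with compact supports, and smooth probability kernels $k_j$ supported close to $0$. On $W$ put $X^t=\sum\psi_j\cdot(\hat f^t*k_j)$. This is an average with weights independent of $t$, which gives the estimate and the continuity of $dX$. Moreover,
\[
dX^t=\sum\psi_j\,d(\hat f^t*k_j)+\sum(\hat f^t*k_j-\hat f^t)\,d\psi_j.
\]
By strict monotonicity and compactness, there is $c_j>0$ such that $d(\hat f^t*k_j)\ge c_j$ on $\cA$ over $\operatorname{supp}\psi_j$, for every kernel with sufficiently small support. The family $\hat f^t$ is equicontinuous. So the kernels can be chosen such that the second sum has norm less than $\sum c_j\psi_j$, and such that $X^t-\hat f^t$ tends to $0$ at $\partial W$.
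\end{proof}

Since $\cA(w,t)\ne\emptyset$, the function $X^t$ has no critical points in $W$. Let $\cB(w,t)$ consist of the direction of $i\nabla X^t(w)$, and use it to orient the level curves of $X^t$. The set $\cB$ is closed. If $k\ge1$ and $\nu$ is the base of an $e_k$-chain whose hull contains $w$, then $-v_\nu(w)\in\cA(w,t)$. Hence, at $w$,
\begin{equation}\label{transverse}
dX^t(v_\nu)<0\quad\text{and}\quad d\rho_\nu(i\nabla X^t)>0.
\end{equation}
This applies in particular to every $e_k$-line through $w$.

\begin{lem}\label{second}
For $k\ge1$ the family $f_k$ is monotone along $\cB$, and $f_1$ has a cap at every $(w_0,t_0)$.
\end{lem}

\begin{proof}
As in Lemma~\ref{first}, a failure of monotonicity gives an $e_k$-line $\nu\ni w$ with $d\rho_\nu(v)\le0$, contrary to \eqref{transverse}.

After changing signs we may assume that $w_0$ lies in an $e_1$-cell. Define $\lambda,\xi_i,\lambda_i$ and $K$ as before, and write $X=X^{t_0}$. The function $X$ extends continuously to the vertices of $K$, has no critical points, and strictly decreases along each $\xi_i\xi_j$ with $i<j$. So its maximum on $\ol K$ is attained only at $\xi_0$, and its minimum only at $\xi_n$.

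Follow the level curve of $X$ forward from $w_0$. By \eqref{transverse}, $\rho_\lambda$ increases along it while it is in $K$, and it crosses each $\lambda_i$ only from left to right. If it never reached $\lambda$, it would stay in $K$ and, being a properly embedded ray, tend to a vertex. As $\rho_\lambda$ is bounded below on it, this vertex would be $\xi_0$ or $\xi_n$. This is impossible, since $X(\xi_n)<X(w_0)<X(\xi_0)$. So the curve crosses $\lambda$, and then reaches a point $w_1$ on some $\nu_j$, where $f_1^{t_0}(w_1)>f_1^{t_0}(w_0)$.

Near the arc from $w_0$ to $w_1$ choose smooth coordinates $(x,y)$ with $x=X-X(w_0)$, $y(w_0)=0$ and $y(w_1)=1$. Put $\beta=y-Lx^2$ and $R=\{\beta\ge-\e,\ y\le1\}$. For small $\e$ and large $L$, the set $R$ is compact in this chart, and $f_1^{t_0}>f_1^{t_0}(w_0)$ on its edge $y=1$. As before, $(R,\Theta\circ\beta)$ is an upper cap for a suitable $\Theta$.
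\end{proof}

\section{Constructing the controlled extension}\label{Sextend}

Apply Lemma~\ref{strict} to $f_1$ and $\cB$. Put $b=\frac12\sin(\pi/N)$. Since $dX>0$ on $\cA$, we can take the $\e_i$ in its proof so small that
\begin{equation}\label{small}
\e_im_i\,du_i+2^{-i}b\,dX^t\ge0\quad\text{on $\cA(w,t)$, for all } w\in R_i,\ t\in T.
\end{equation}
Let $X_0=X$, $X_1=\hat f_1$ and $X_k=f_k$ for $k\ge2$, and define
\[
\Phi^t=\frac2N\sum_{k=0}^{N-1}X_k^t\,e_k .
\]
This is continuous on $\C\times[0,1]$. Since $\frac2N\sum\ell_{e_k}(z)e_k=z$, we have $\Phi^t=G^t$ outside $W$.

\begin{lem}\label{homeo}
Each $\Phi^t$ is a homeomorphism of $\C$.
\end{lem}

\begin{proof}
Fix $t$. We show first that $\Phi$ is locally one-to-one on $W$. Otherwise there are $w'_n,w''_n$, tending to some $(w,v)$, with $\sum\delta X_k\,e_k=0$. Interchanging them if necessary, we may assume that $v\in\cB(w,t)$ or $dX(v)>0$. In the first case $\delta X_1>0$ and $\delta X_k\ge0$ for $k\ge2$ and large $n$. Then the sum has positive imaginary part, a contradiction.

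So $dX(v)>0$, and $\delta X_0=(dX(v)+o(1))|\delta w|>0$. Pass to a subsequence on which the sign of each $\delta f_k$ is constant and \eqref{increment} holds for $\hat f_1$. If $\delta f_k\le0$ for all $k\ge2$, then $\sum\delta X_k\det(e_k,e_1)>0$, a contradiction. This settles the case $N=2$.

Otherwise let $l\ge2$ be the largest index with $\delta f_l>0$. The leaves given by Lemma~\ref{function} accumulate on an $e_l$-line $\nu\ni w$ whose right normal $n_l$ at $w$ satisfies $\langle n_l,v\rangle\ge0$. Suppose that $\delta f_k<0$ for some $1\le k<l$. In the same way we get an $e_k$-line through $w$ with $\langle n_k,v\rangle\le0$. The two lines are transverse, so the approximating leaves cross, and $\det(n_k,n_l)>0$ by Lemma~\ref{chords}. By \eqref{transverse}, $\det(\nabla X,n_k)$ and $\det(\nabla X,n_l)$ are also positive. So $n_k$ is a positive combination of $\nabla X$ and $n_l$, which contradicts $\langle n_k,v\rangle\le0$. Thus $\delta f_k\ge0$ for $1\le k<l$.

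Next, $v$ lies in the cone $\{dX\ge0,\ \langle n_l,\cdot\rangle\ge0\}$, which is spanned by $i\nabla X$ and $-v_\nu(w)\in\cA(w,t)$. For each cap with $a_j>0$ in \eqref{increment}, the form in \eqref{small} is non-negative on both of these vectors, and hence on $v$. Summing, we get $\sum a_j\,du_j(v)\ge-b\,dX(v)$, and so $\delta X_1\ge-(b+o(1))\,\delta X_0$. The terms $\delta X_k\det(e_k,e_l)$ with $k\ge2$ are non-negative. Therefore
\[
\sum_k\delta X_k\det(e_k,e_l)\ge\bigl(\sin(\pi l/N)-b-o(1)\bigr)\,\delta X_0>0,
\]
a contradiction.

Hence on each component $U$ of $W$ the map $\Phi$ is open and has constant local degree $\pm1$. It agrees with $G^t$ on $\partial U$. Comparing degrees, each point of $G^t(U)$ has exactly one preimage in $U$, and points outside $G^t(\ol U)$ have none. Suppose that $\Phi(w)=\Phi(z)$ with $w\in U$ and $z\in\partial U$, and let $V$ be a small open disk about $w$. By continuity at $z$, there is a non-empty open set $V'\subset U\setminus V$ with $\Phi(V')\subset\Phi(V)$. The open set $\Phi(V')\subset G^t(\ol U)$ meets $G^t(U)$, so some point of $G^t(U)$ has two preimages. This is impossible. Thus $\Phi$ maps $U$ bijectively onto $G^t(U)$. So $\Phi$ is a continuous bijection of $\C$ which is the identity outside $B$, and hence a homeomorphism.
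\end{proof}

Put $\kappa_\infty=1$ and $\kappa_2=4/\pi$.

\begin{thm}\label{main}
Let $h$ be an isotopy of a compact set $Z\subset\C$, starting at the identity, which has an extension. Let $p\in\{2,\infty\}$ and $\kappa>\kappa_p$. Then $h$ has a compactly supported extension $H$ with the following properties, for all $s<t$.
\begin{enumerate}
\item $\|H^t-H^s\|_p\le\kappa\,\|K^t-K^s\|_p$ for every compactly supported extension $K$ of $h$.
\item If $Z$ is connected, then $\|H^t-H^s\|_p\le\kappa\,D_p(s,t)$.
\item If $h$ is $L$-Lipschitz in time for the norm $|\cdot|_p$, then $\|H^t-H^s\|_p\le\kappa L(t-s)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $H^t=\Phi^t\circ(\Phi^0)^{-1}$. This is an extension of $h$ supported in $\ol B$, and $\|H^t-H^s\|_p=\|\Phi^t-\Phi^s\|_p$. Let $m$ be any of the three right-hand sides, without the factor $\kappa$. By Theorem~\ref{estimates}, $\|f^t_e-f^s_e\|$ is at most $m$ times the norm of the functional $\ell_e$. In particular $\Delta(s,t)\le2m$.

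If $p=\infty$, take $N=2$. Then $X_0,X_1$ are the coordinates of $\Phi$, and $\|X^t_k-X^s_k\|\le(1+2\eta)m$. If $p=2$, the same inequality holds for all $N$ and $k$. So, for every $e\in S^1$,
\[
\|\ell_e(\Phi^t-\Phi^s)\|\le(1+2\eta)\,m\cdot\frac2N\sum_{k=0}^{N-1}|\ell_e(e_k)|.
\]
As $N\to\infty$ the last factor tends to $\frac2\pi\int_0^\pi|\cos x|\,dx=4/\pi$, uniformly in $e$. It remains to take $N$ large in this case, and $\eta$ small in both.
\end{proof}

By \cite{OT} the hypothesis holds for every isotopy of a continuum. We obtain the following theorem, in which a \emph{track} is the path of a single point.

\begin{thm}\label{continua}
Let $h$ be an isotopy of a plane continuum, starting at the identity, and measure distances in the norm $|\cdot|_p$, $p\in\{2,\infty\}$. For every $\kappa>\kappa_p$ there is an extension $H$ such that
\[
\|H^t-H^s\|_p\le\kappa\,D_p(s,t)\quad\text{for all } s<t.
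\]
In particular, if $h$ has a non-decreasing modulus of continuity $\omega$ in time, then $H$ has the modulus $2\kappa\omega$. If all tracks of $h$ have diameter less than $\e$, then some extension has all tracks of diameter less than $2\kappa_p\e$. If $\|h^t-\id\|_p<\e$ for all $t$, then some extension has $\|H^t-\id\|_p<3\kappa_p\e$ for all $t$.
\end{thm}

\begin{proof}
The first statement is Theorem~\ref{main}(2). We have $D_p(s,t)\le2\omega(t-s)$. Also $D_p(s,t)$ is at most twice the largest diameter of a track, and $D_p(0,t)\le3\max_u\|h^u-\id\|_p$. Both maxima are attained, so the last two statements follow by taking $\kappa$ close to $\kappa_p$.
\end{proof}

\section{Sharpness of the constants}\label{Sexamples}

The factor in Theorem~\ref{main}(1) and (3) clearly cannot be less than $1$. The following example settles the other constants for $p=\infty$.

\begin{ex}
Let $Z=[-a,a]$. Let $h$ shrink $Z$ homothetically to $[-r,r]$, with $r$ small, turn it once about $0$, and expand it to $[-b,b]$. Then $D_p(0,1)\le a+b+2r$. Let $H$ be any extension which stays within bounded distance of the identity. For $x\le-a$, the total change of argument of $t\mapsto H^t(x)-h^t(a)$ depends continuously on $x$. It equals $2\pi$ at $x=-a$ and tends to $0$ as $x\to-\infty$. So it equals $\pi$ for some $x<-a$, and then $H^1(x)\in(b,\infty)$. Hence
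\[
\|H^1-\id\|_p>a+b .
\]
Thus the factor in Theorem~\ref{main}(2) cannot be less than $1$. For $a=b=1$ the tracks of $h$ have diameter at most $1+r$. For $a=1$ and $b=2$ we have $\|h^t-\id\|_p\le1+r$. So the constants $2$ and $3$ in Theorem~\ref{continua} are best possible for $p=\infty$.

Take $a=b=1$ again, and let $E\supset Z$ be the ellipse with semi-axes $1+\e$ and $\e$. Extend the shrinking by a compactly supported isotopy which is linear on $E$ and carries $E$ to a round disk. Perform the turn with support in this disk, and then reverse the first isotopy. The final homeomorphism is supported in $E$, so it moves points by at most $2+2\e$. The infimum of $\|H^1-\id\|_p$ over compactly supported extensions is therefore $2$, and it is not attained. Hence Theorem~\ref{main}(1) fails for $\kappa=1$.
\end{ex}

\begin{thm}\label{euclid}
There are $\kappa>1$ and an isotopy $h$ of the unit circle such that no extension $H$ satisfies the conclusion of Theorem~\ref{main}(1) with $p=2$.
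\end{thm}

\begin{proof}
Call a diffeomorphism \emph{elementary} if it has the form $g(z)=z+\psi(\ell(z))v$, where $\ell$ is a real linear functional, $\ell(v)=1$, and $\psi$ is smooth with compact support and $\psi'>-1$. Its inverse is elementary. For two independent directions $e$, the coordinate $\ell_e\circ g$ is a function $g_e$ of $\ell_e$. If $g,\tilde g$ have the same $\psi$ and $\ell$, then $\tilde g^{-1}g$ is the shear $z+\psi(\ell(z))(v-\tilde v)$. Let $\psi\ge0$ be supported in $(-\frac14,\frac14)$, with $|\psi'|<1$ and a strict maximum at $0$. The shears $(x+\psi(y),y)$ and $(x,y+\psi(x))$ commute outside $\D$, but not at $0$. So there are elementary maps $g_1,\dots,g_8$ such that, with $P_0=\id$ and $P_j=g_jP_{j-1}$, the map $P_8$ is the identity outside $\D$ and moves $0$.

Fix $M$ with $|P_j|\le M-1$ on $\D$ for all $j$, and let $R$ and $n$ be large. For each $j$, and each of the two directions $e$ of $g=g_j$, put $P=P_{j-1}$ and
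\[
S(z)=z+M\sin(n\ell_e(z))\,ie.
\]
Both $S$ and $gSg^{-1}$ preserve $\ell_e$, and move points by at most a constant $M'$ independent of $R$ and $n$. Consider the following paths of diffeomorphisms:
\begin{enumerate}
\item the linear paths from $P$ to $SP\pm Re$, and from $gP$ to $gSP\pm Re$;
\item the loop $A_{u,r}SP$, where $A_{u,r}=(1-u)\,\id+ug+re$ and $(u,r)$ runs around the boundary of $[0,1]\times[-R,R]$.
\end{enumerate}
The paths in (1) have speed at most $\sqrt{R^2+M'^2}$. Let $K^t$ be a piecewise smooth path which starts at the identity and runs through all these paths, and put $h^t=K^t|_{S^1}$. Suppose that $H$ is as in the statement, with $\kappa\le2$.

Cutting off the vector field of $K$ far away gives a compactly supported extension which is no faster than $K$. So the speed of $H$ is at most $\kappa$ times that of $K$. Next, suppose that $K^s=K^t$ outside $\D$. For distinct $z,z'\notin\D$, the winding number of the loop $K^u(z)-K^u(z')$, $s\le u\le t$, does not depend on the pair. It is $0$, as one sees from distant points. So for a compactly supported extension $G$, the map $(G^s)^{-1}G^t$ fixes $S^1$ and has no twist around it. It is therefore isotopic to the identity relative to $S^1$, with compact support, and we can modify $G$ so that $G^s=G^t$. Hence $H^s=H^t$. In particular we may write $H^t(0)=c(K^t)$, and $c(P_8)=c(\id)=0$.

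Along the loop (2), the point $A_{u,r}^{-1}(c(A_{u,r}SP))$ stays in $SP(\D)$ and travels a distance bounded independently of $n$. A path in $SP(\D)$ on which $\ell_e$ changes by $2\pi/n$ has length at least $2$. So the $e$-coordinate of this point stays within $o(1)$ of some number $x$ as $n\to\infty$. Thus
\begin{align*}
\ell_e(c(SP\pm Re))&=x\pm R+o(1),\\
\ell_e(c(gSP\pm Re))&=g_e(x)\pm R+o(1).
\end{align*}
Using the paths (1) with both signs, we find that $|\ell_e(c(P))-x|$ and $|\ell_e(c(gP))-g_e(x)|$ are at most
\[
\kappa\sqrt{R^2+M'^2}-R+o(1).
\]
This is arbitrarily small if we choose first $R$ large, and then $\kappa$ close to $1$ and $n$ large. As this holds for two independent directions, each $c(P_j)$ is arbitrarily close to $g_j(c(P_{j-1}))$. So $c(P_8)$ is arbitrarily close to $P_8(0)\ne0$, a contradiction.
\end{proof}

The best Euclidean constant in Theorem~\ref{main}(1) therefore lies in $(1,4/\pi]$. Its value remains open, as does the question whether parts (2) and (3) hold in the Euclidean norm for every $\kappa>1$.

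\end{document}
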